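\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hol}{Hol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title[The Plancherel--P\'olya Inequality on Siegel CR Manifolds]
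{A Short Proof of the Plancherel--P\'olya Inequality on Siegel CR Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification.} Primary: 32A15.
Secondary: 30C80, 30D15.}

\begin{document}

\begin{abstract}
We give a self-contained proof of the Plancherel--P\'olya inequality of Calzi and
Peloso for Bernstein spaces on Siegel CR manifolds, for every $p\in(0,\infty]$ and
with the same constant. It consists of one application of the maximum principle, on
a slit half-plane. No result on functions of exponential type is used, and the
classical inequality in one variable is obtained as a particular case.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be an entire function on $\C$ of exponential type at most $\kappa$, and
suppose that its restriction to $\R$ lies in $L^p(\R)$ for some $p\in(0,\infty]$.
The inequality of Plancherel and P\'olya~\cite[No.~27]{PP} states that
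\[
\norm{f(\,\cdot\,+iy)}_{L^p(\R)}\leq \ee^{\kappa\abs{y}}\norm{f}_{L^p(\R)}
\]
for every $y\in\R$.

Let us recall the standard proof, which is the simplest one known to us
(cf.~\cite[Lecture~7, Theorem~4]{Levin} and~\cite[Chapter~2]{Young}). For
$p<\infty$ and $\tau>\kappa$, the truncated integral
\[
w\mapsto\int_{-N}^N\abs{\ee^{i\tau w}f(x+w)}^p\,\dd x
\]
is subharmonic, is bounded by $\norm{f}^p_{L^p(\R)}$ on $\R$, and grows at most
exponentially. One has to show that the same bound holds in the upper half-plane.
Since exponential growth is critical for a half-plane, this is done in stages. The
Phragm\'en--Lindel\"of theorem for a sector, applied to each of the two quadrants,
gives a bound which involves the unknown supremum on the positive imaginary axis. A
further argument, on the whole half-plane, then removes this supremum.

\medskip

In several variables, the real line may be replaced by a quadratic CR manifold.
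Monguzzi, Peloso and Salvatori~\cite[Section~3]{MPS} treated the Heisenberg group
for $1<p<\infty$, reducing to bounded functions by duality. The general inequality,
for every $p\in(0,\infty]$, is due to Calzi and Peloso~\cite[Theorem~1.7]{CP}. They
restrict the function to almost every complex line of a given direction and apply
three theorems there. The first says that a function of exponential type which lies
in $L^p(\R)$ is bounded on $\R$~\cite[No.~30]{PP}. The second is a
Phragm\'en--Lindel\"of theorem which then gives the correct
type~\cite[Lemma~3.1]{MPS}. The third is the classical inequality above. Fubini's
theorem completes their proof.

The proof presented here needs none of these three theorems, and it also dispenses
with the stages of the classical argument. The point is that the truncated integral
tends to $0$ along the positive imaginary axis, so that the \emph{desired} bound
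already holds on some half-line $i[T,\infty)$. We make this half-line a part of the
boundary. On the resulting slit half-plane exponential growth is no longer critical:
it is absorbed by the factor
\[
\exp\bigl(-\delta\,(-w^4-T^2w^2)^{1/3}\bigr),\qquad\delta>0,
\]
and the maximum principle gives the sharp bound at once. If the integral is taken
over a ball of the CR manifold instead of an interval, the same lines prove the
general theorem.

The truncated integral and the factor $\ee^{i\tau w}$ are borrowed from the
classical proof. Damping by the exponential of a fractional power is the method of
Phragm\'en and Lindel\"of~\cite{PL}, and the complex lines we use are those
of~\cite{CP}. Our contribution is the choice of the slit domain and of the above
factor, together with the truncation on the manifold itself. We are not aware of an
earlier proof along these lines.

\section{Statement of the Main Result}\label{sec:1}

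We adopt the notation of~\cite{CP}. Let $E$ be a complex and $F$ a real Hilbert
space, both of finite dimension, and let $\Phi\colon E\times E\to F_\C$ be a
hermitian map, linear in the first argument. Put
$\Phi(\zeta)\coloneqq\Phi(\zeta,\zeta)\in F$. The quadratic CR manifold
\[
\Mc\coloneqq\{(\zeta,x+i\Phi(\zeta))\colon \zeta\in E,\ x\in F\}
\subseteq E\times F_\C
\]
is parametrized by $\Nc\coloneqq E\times F$, which we endow with Lebesgue measure.
It is called a \emph{Siegel} CR manifold if $\langle\lambda,\Phi\rangle$ is positive
definite for some $\lambda\in F'$; this condition will not be needed. For a function
$f$ on $E\times F_\C$ and for $h\in F$, set
\[
f_h(\zeta,x)\coloneqq f(\zeta,x+i\Phi(\zeta)+ih),\qquad(\zeta,x)\in\Nc.
\]
The supporting function of a compact convex set $K\subseteq F'$ is
\[
H_K(h)\coloneqq\sup_{\lambda\in K}\langle-\lambda,h\rangle,\qquad h\in F.
\]

\begin{definition}
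For $p\in(0,\infty]$, the \emph{Bernstein space} $\Bc^p_K(\Nc)$ consists of the
$f\in\Hol(E\times F_\C)$ such that $f_0\in L^p(\Nc)$ and such that, for every
$\eps>0$, there is $C_\eps>0$ with
\begin{equation}\label{eq:growth}
\abs{f_h(\zeta,x)}\leq
C_\eps\,\ee^{C_\eps(\abs{\zeta}^2+\abs{x})+H_K(h)+\eps\abs{h}}
\end{equation}
for every $(\zeta,x)\in\Nc$ and every $h\in F$.
\end{definition}

This is the space of~\cite[Definitions~1.5 and~1.6]{CP}, because
$H_K(h)+\eps\abs{h}=H_{K+\overline B_{F'}(0,\eps)}(h)$.

\begin{theorem}[Plancherel--P\'olya Inequality; Calzi and Peloso]\label{thm:main}
If $K\subseteq F'$ is compact and convex, $p\in(0,\infty]$, $f\in\Bc^p_K(\Nc)$ and
$h\in F$, then
\[
\norm{f_h}_{L^p(\Nc)}\leq\ee^{H_K(h)}\norm{f_0}_{L^p(\Nc)}.
\]
\end{theorem}

The choice $E=\{0\}$, $F=\R$, $K=[-\kappa,\kappa]$ gives the classical inequality.
Theorem~\ref{thm:main} is the first of the main results of~\cite{CP}, and the one
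from which the completeness of the spaces $\Bc^p_K(\Nc)$ and their Paley--Wiener
description are derived. We do not revisit the Bernstein inequality and the sampling
theorem of that paper; for further developments, see~\cite{CP2}.

Section~\ref{sec:2} records the maximum principle in the form we need.
Section~\ref{sec:3} contains the proof of Theorem~\ref{thm:main}. There we also show
that boundedness, which is an ingredient of the proof in~\cite{CP}, can be deduced
afterwards (cf.~Corollary~\ref{cor:bounded}).

\section{The Maximum Principle}\label{sec:2}

The only result we quote is the subharmonicity of $\abs{g}^p$
(cf., e.g.,~\cite[Theorem~17.3]{Rudin}): if $0<p<\infty$ and $g$ is holomorphic near
the closed disc of centre $w$ and radius $r$, then
\begin{equation}\label{eq:mean}
\abs{g(w)}^p\leq\frac1{2\pi}\int_0^{2\pi}\abs{g(w+r\ee^{i\theta})}^p\,\dd\theta.
\end{equation}
As is well known, it follows that the maximum principle holds for $L^p$
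quasi-norms.

\begin{lemma}\label{lem:max}
Take $p\in(0,\infty]$, $M\geq0$, an open set $D\subseteq\C$, and a closed Euclidean
ball $B\subseteq\Nc$. Let $(w,\xi)\mapsto G_w(\xi)$ be continuous on $D\times B$ and
holomorphic in $w$. If
\[
\limsup_{D\ni w\to w_0}\,\norm{G_w}_{L^p(B)}\leq M
\]
for every $w_0\in\partial D\cup\{\infty\}$, then $\norm{G_w}_{L^p(B)}\leq M$ for
every $w\in D$.
\end{lemma}

\begin{proof}
Set $u(w)\coloneqq\int_B\abs{G_w}^p$ if $p<\infty$, and
$u(w)\coloneqq\max_B\abs{G_w}$ if $p=\infty$. Then $u$ is continuous and has the
sub-mean value property, as one sees by integrating~\eqref{eq:mean} over $B$ or, if
$p=\infty$, by using it with exponent $1$. If the conclusion were false, the points
where $u$ equals its supremum would form a non-empty compact subset of $D$. The
sub-mean value property would fail at a point of this set with largest real part.
\end{proof}

\section{The Plancherel--P\'olya Inequality and a Consequence}\label{sec:3}

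\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K=\emptyset$, then $H_K=-\infty$ and $f=0$. Otherwise, fix $\eps>0$ and a closed
Euclidean ball $B\subseteq\Nc$, and put
\[
\tau\coloneqq H_K(h)+\eps\abs{h}+\eps,\qquad
M\coloneqq\norm{f_0}_{L^p(\Nc)}+\eps.
\]

\textsc{Step I.} For $w\in\C$, define
\[
G_w(\zeta,x)\coloneqq\ee^{i\tau w}f(\zeta,x+i\Phi(\zeta)+wh),\qquad
U(w)\coloneqq\norm{G_w}_{L^p(B)}.
\]
The function $U$ is continuous on $\C$, and
$\abs{G_{t+iy}(\zeta,x)}=\ee^{-\tau y}\abs{f_{yh}(\zeta,x+th)}$ for $t,y\in\R$.
Hence $U\leq M$ on $\R$, by the translation invariance of Lebesgue measure. Since
$H_K(yh)=yH_K(h)$ for $y\geq0$ and $B$ is bounded, \eqref{eq:growth} gives a
constant $A>0$ such that
\begin{equation}\label{eq:U}
U(t+iy)\leq A\,\ee^{A\abs{t}-\eps y}\qquad(t\in\R,\ y\geq0).
\end{equation}
Choose $T>1$ with $A\ee^{-\eps T}\leq M$. Then $U\leq M$ on the whole boundary
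$\R\cup i[T,\infty)$ of the slit half-plane
\[
D\coloneqq\{w\in\C\colon\Im w>0\}\setminus i[T,\infty),
\]
and $i\in D$.

\textsc{Step II.} The polynomial $P(w)\coloneqq-w^4-T^2w^2$ takes no value in
$(-\infty,0]$ on $D$. Indeed, for $c\geq0$ the equation $s^2+T^2s=c$ has one root in
$[0,\infty)$ and the other in $(-\infty,-T^2]$, while $w^2$ lies in neither interval
if $w\in D$. The principal cube root $\beta\coloneqq P^{1/3}$ is therefore
holomorphic on $D$. Since $\abs{\arg\beta}<\pi/3$,
\begin{equation}\label{eq:beta}
\Re\beta(w)\geq\tfrac12\abs{w^4+T^2w^2}^{1/3}\qquad(w\in D).
\end{equation}

\textsc{Step III.} For $\delta>0$ and $w\in D$, consider
\[
\norm{\ee^{-\delta\beta(w)}G_w}_{L^p(B)}=\ee^{-\delta\Re\beta(w)}\,U(w).
\]
This is at most $U(w)$, so that its upper limit at every point of $\partial D$ is at
most $M$. It tends to $0$ as $w\to\infty$ in $D$, by~\eqref{eq:U}, since the
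right-hand side of~\eqref{eq:beta} is asymptotic to $\frac12\abs{w}^{4/3}$. Thus
Lemma~\ref{lem:max} gives $\ee^{-\delta\Re\beta(i)}U(i)\leq M$. Letting
$\delta\to0$, we find $U(i)\leq M$, that is,
\[
\norm{f_h}_{L^p(B)}\leq
\ee^{H_K(h)+\eps\abs{h}+\eps}\bigl(\norm{f_0}_{L^p(\Nc)}+\eps\bigr).
\]
It remains to let $\eps\to0$ and to let $B$ increase to $\Nc$.
\end{proof}

\begin{remark}
The same proof works if, in~\eqref{eq:growth}, $\abs{\zeta}^2$ is replaced by any
locally bounded function of $\zeta$, and $\abs{x}$ by $\abs{x}^\gamma$ with
$1\leq\gamma<2$. In this case~\eqref{eq:U} holds with $\abs{t}^\gamma$ in place of
$\abs{t}$. One takes $\beta\coloneqq P^\alpha$ with $\gamma/4<\alpha<1/2$, so that
$\Re\beta\geq\cos(\pi\alpha)\abs{P}^\alpha$, which grows like $\abs{w}^{4\alpha}$.
\end{remark}

When $p<\infty$, the boundedness of $f_0$ was not used above. It now follows by the
usual mean value argument, and with it the inclusions between Bernstein spaces found
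in~\cite[Section~3]{CP}.

\begin{corollary}\label{cor:bounded}
Let $K\subseteq F'$ be compact, convex and non-empty, and let $0<p<\infty$. There is
$C>0$ such that
\[
\norm{f_h}_{L^\infty(\Nc)}\leq C\,\ee^{H_K(h)}\norm{f_0}_{L^p(\Nc)}
\]
for every $f\in\Bc^p_K(\Nc)$ and every $h\in F$. Consequently,
$\Bc^p_K(\Nc)\subseteq\Bc^q_K(\Nc)$ continuously for $p\leq q\leq\infty$.
\end{corollary}

\begin{proof}
Fix $(\zeta,x)\in\Nc$ and $h\in F$. The entire function
\[
g(\zeta',z')\coloneqq
f\bigl(\zeta+\zeta',\,x+i\Phi(\zeta)+ih+z'+2i\Phi(\zeta',\zeta)\bigr)
\]
satisfies $g(0,0)=f_h(\zeta,x)$ and
$g_{h'}(\zeta',x')=f_{h+h'}(\zeta+\zeta',\,x+x'+2\Im\Phi(\zeta,\zeta'))$. The last
change of variables preserves Lebesgue measure, and $H_K$ is sub-additive, so that
Theorem~\ref{thm:main} gives
\[
\norm{g_{h'}}_{L^p(\Nc)}\leq\ee^{H_K(h)+H_K(h')}\norm{f_0}_{L^p(\Nc)}
\qquad(h'\in F).
\]
Let $V$ be a polydisc centred at the origin of $E\times F_\C$ on which
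$\abs{\Im z'-\Phi(\zeta')}\leq1$. Applying~\eqref{eq:mean} in each variable, we get
\[
\abs{f_h(\zeta,x)}^p\leq\frac1{\abs{V}}\int_V\abs{g}^p
\leq\frac1{\abs{V}}\int_{\abs{h'}\leq1}\norm{g_{h'}}_{L^p(\Nc)}^p\,\dd h'
\leq C^p\,\ee^{pH_K(h)}\norm{f_0}_{L^p(\Nc)}^p,
\]
where $C^p\coloneqq\abs{V}^{-1}\int_{\abs{h'}\leq1}\ee^{pH_K(h')}\,\dd h'$. The
second assertion follows from
$\norm{f_0}_{L^q}\leq\norm{f_0}_{L^p}^{p/q}\norm{f_0}_{L^\infty}^{1-p/q}$.
\end{proof}

\end{document}
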